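# When One Description Suffices for Successive Refinement with Common Receiver Reconstructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider successive refinement with receiver side information when the two receivers must produce the same reconstruction. Vellambi and Timo proved that a formula with one auxiliary random variable gives the rate region in six special cases. We identify the property of the source's support that governs this formula, and call it stability of the Gács–Körner common randomness. On a stable support, the formula holds for every distribution and distortion measure, and continues to hold if the receivers make additional noisy observations. On an unstable support, for almost every distribution, such observations make it fail by an unbounded factor for a suitable distortion measure. Together with a result for less noisy side information, this contains all six known cases. We also show that neither the general inner bound nor the general outer bound of Vellambi and Timo is tight, and that the unrestricted problem contains two-user computation broadcast as a limit.

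## I. Introduction

This paper concerns successive refinement with receiver side information under the *common receiver reconstructions* (CRR) constraint. An encoder observes a discrete memoryless source $S$ and sends

- a common message to two receivers, whose side information is $U$ and $V$, and
- a private message to the receiver that has $V$.

The receivers must meet a distortion constraint, and their reconstructions must coincide with high probability. This models two sites that hold different old records and must store the same version of new data.

Without the CRR constraint, the problem is solved only under assumptions such as degraded or conditionally less noisy side information [2]–[5]. Steinberg [6] introduced the requirement that the encoder be able to reproduce a receiver's output, and Ahmadi *et al.* [7] extended it to two receivers. Agreement between the receivers alone was studied by Vellambi and Timo [8], [9], [1].

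The strongest result known to us is [1, Theorem 3]. It lists six classes of sources for which it is optimal to send one description that both receivers decode. The reconstruction is then a function of their Gács–Körner common randomness [10]. That work leaves open whether this formula, or either of its more general bounds, gives the rate region of every source.

We answer these questions and determine how far the formula extends.

1. The formula holds whenever the support is *stable* (Theorem 1). This is a finite combinatorial condition. It covers five of the six known cases, and the sixth is contained in Theorem 3.
2. Stability is also necessary if the formula is to survive additional noisy observations at the receivers (Theorem 2).
3. Each of the three bounds in [1] is strictly loose for some source (Theorem 4).

We do not obtain a formula for every unstable source. Theorem 5 shows that such a formula would also determine the capacity of two-user computation broadcast, which is open [16], [17].

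The main step merges two different descriptions, one for each receiver, into a common description that costs neither receiver more. Our compatibility relations are a form of the characteristic graphs of Witsenhausen [12] and Orlitsky and Roche [13]. Merging across a cut vertex uses the classical conditionally independent coupling [14]; the new work lies in merging around cycles. Classifying instances by whether a simple region is optimal follows Han and Kobayashi [11].

Section II gives the definitions. Section III presents the results, with the longer proofs deferred to the appendices. Section IV concludes.

## II. Notation, Stable Supports, and Problem Setup

### A. Notation

Alphabets are finite, logarithms are to base 2, and $h$ is the binary entropy function. We write $X-Y-Z$ for a Markov chain, $X\equiv Y$ when each variable is a function of the other, and $U^{n\setminus i}$ for $U^n$ with $U_i$ deleted.

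The source has pmf $p=p_{SUV}$ with support $\Omega$, and every symbol has positive probability. Put $\mathcal S_u=\{s:p(s,u)>0\}$ and $\mathcal S_v=\{s:p(s,v)>0\}$. A channel is *degraded from* another *on* a set of inputs if, on those inputs, it equals the other followed by a fixed random map.

A graph is *2-connected* if it is connected, has at least two vertices, and has no cut vertex. A single edge qualifies. A *block* is a maximal 2-connected subgraph. We use three standard facts about 2-connected graphs [18, Ch. 3].

- **(G1)** Any two sets of two vertices are joined by two disjoint paths.
- **(G2)** For distinct vertices $x,x',z$, there are paths from $x$ and $x'$ to $z$ that meet only at $z$.
- **(G3)** Adding a path with new inner vertices between two distinct old vertices preserves 2-connectedness.

### B. Gács–Körner Common Randomness and Stability

Let $\mathsf{GK}^{X,Y}$ be the connected component containing $(X,Y)$ in the bipartite support graph of $p_{XY}$. A variable is a function of $X$ and also a function of $Y$ exactly when it is a function of $\mathsf{GK}^{X,Y}$.

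**Definition 1.** For a nonempty $T\subseteq\mathcal S$ and functions $\phi,\psi$ on $T$, condition on $S\in T$ and put
$$G_0=\mathsf{GK}^{U,V},\qquad G_1=\mathsf{GK}^{(\phi(S),U),\,(\psi(S),V)}.$$
The support $\Omega$ is *stable* if, for all $T,\phi,\psi$,
$$\mathsf{GK}^{S,G_1}\text{ is constant}\quad\Longrightarrow\quad G_1\equiv G_0. \tag{1}$$
It is *half-stable* if (1) holds for all $T$ when $\phi$ is constant and $\psi$ is the identity.

Think of $\phi(S)$ and $\psi(S)$ as hints given to the two receivers. Stability says that hints which do not let them agree on any nonconstant function of $S$ give them no new common randomness at all.

We need a graph form of this condition. Let $\mathbb G_s$ be the bipartite graph formed by the edges $\{(u,v):(s,u,v)\in\Omega\}$. Its components are the *cells* of $s$. Cells of distinct symbols are *$U$-adjacent* if they share a value $u$, and *$V$-adjacent* if they share a value $v$.

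The multigraph $\mathbb L$ on $\mathcal S$ has one *$U$-link* between $s$ and $t$ if they have $U$-adjacent cells, and one *$V$-link* if they have $V$-adjacent cells. Each $\mathcal S_u$ and each $\mathcal S_v$ is a clique of $\mathbb L$.

A *label* of $s$ assigns a value to each cell of $s$, and a *labelling* of $T$ assigns a label to each symbol of $T$. It *satisfies* a $U$-link $st$ if $U$-adjacent cells of $s$ and $t$ receive equal values, and likewise for a $V$-link. Finally, $\mathbb L(T,\phi,\psi)$ is the multigraph on $T$ consisting of the $U$-links $st$ with $\phi(s)=\phi(t)$ and the $V$-links $st$ with $\psi(s)=\psi(t)$.

**Lemma 1.** Implication (1) is equivalent to the following: if $\mathbb L(T,\phi,\psi)$ is connected, then every labelling of $T$ that satisfies its links satisfies all links inside $T$. The labels may take values in any set.

*Proof:* Given $S\in T$, the variables that are functions of both $(S,U)$ and $(S,V)$ are exactly the labellings. A labelling is a function of $G_1$ iff it satisfies the links of $\mathbb L(T,\phi,\psi)$. It is a function of $G_0$ iff it satisfies all links inside $T$.

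A function of $S$ satisfies a link iff it has equal values at the two ends. Hence $\mathsf{GK}^{S,G_1}$ is constant iff $\mathbb L(T,\phi,\psi)$ is connected. Since $G_0$ is always a function of $G_1$, the claim follows. ∎

**Definition 2.** A *noisy extension* of $p$ is a source $(S,(U,U'),(V,V'))$ in which $(S,U,V)\sim p$ and $(U',V')$ is the output of a strictly positive channel with input $(S,U,V)$.

**Lemma 2.** The support is stable in each of these cases:

- (a) every $\mathbb G_s$ is connected;
- (b) all $\mathbb G_s$ are equal;
- (c) $H(S|U)=0$ or $H(S|V)=0$;
- (d) its restriction to the symbols of each block of $\mathbb L$ is stable.

Stability is inherited by restrictions to subsets of $\mathcal S$, and is unaffected by noisy extension.

*Proof:* In (a) and (b), a link of either kind is satisfied iff the two labels are equal, and equality propagates through a connected graph.

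In (c), suppose $H(S|U)=0$. There are no $U$-links, so a connected $\mathbb L(T,\phi,\psi)$ has $\psi$ constant and contains every link inside $T$. The other case is symmetric.

For (d), a path between two vertices of a block stays in that block. A connected $\mathbb L(T,\phi,\psi)$ therefore remains connected inside each block that it meets, and every link lies in a block.

Inheritance is immediate from Definition 1. A noisy extension has the same cells and adjacencies, up to renaming. ∎

### C. Problem Setup

Fix a distortion measure $d:\mathcal S\times\hat{\mathcal S}\to[0,\infty)$. The source emits i.i.d. copies $(S^n,U^n,V^n)$, and the encoder maps $S^n$ to messages $M_{uv}$ and $M_v$. One receiver forms $\hat S^n$ from $(M_{uv},U^n)$. The other forms $\tilde S^n$ from $(M_{uv},M_v,V^n)$.

**Definition 3.** A pair $(r_{uv},r_v)$ belongs to $\mathscr R(D)$ if there are codes with $n\to\infty$ whose message rates are at most $r_{uv}+o(1)$ and $r_v+o(1)$, whose expected per-letter distortions are at most $D+o(1)$, and for which $\mathbb P[\hat S^n\ne\tilde S^n]\to0$.

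## III. Main Results

### A. Single-letter regions and a merging lemma

Call $(A,B,C)$ *feasible* if $(A,B,C)-S-(U,V)$ and there are functions $g,f$ with
$$\hat S:=g(A,B,U)=f(A,C,V)\ \text{ almost surely},\qquad \mathbb E\,d(S,\hat S)\le D.$$
Each region below consists of the nonnegative rate pairs that meet the two stated bounds for some feasible triple obeying the restriction. The first three are those of [1].

| Region | Restriction | $r_{uv}\ge$ | $r_{uv}+r_v\ge$ |
|---|---|---|---|
| $\mathscr R^*(D)$ | $B,C$ constant | $I(S;A\vert U)$ | $I(S;A\vert V)$ |
| $\mathscr R^\dagger(D)$ | $B-(A,S)-C$ | $I(S;A,B\vert U)$ | $\max\{I(S;A\vert U),I(S;A\vert V)\}+I(S;B\vert A,U)+I(S;C\vert A,V)$ |
| $\mathscr R^\ddagger(D)$ | none | $I(S;A,B\vert U)$ | $I(S;A,C\vert V)+I(S;B\vert A,C,U,V)$ |
| $\mathscr R^\circ(D)$ | $A$ constant | $I(S;B\vert U)$ | $I(S;C\vert V)$ |

Theorems 1 and 2 of [1] state that $\mathscr R^*\subseteq\mathscr R^\dagger\subseteq\mathscr R\subseteq\mathscr R^\ddagger$. Absorbing $A$ into $B$ and $C$ shows that $\mathscr R^\ddagger\subseteq\mathscr R^\circ$. The only converse needed for our characterization is the following one, which has a short direct proof.

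**Lemma 3.** For every source, $\mathscr R(D)\subseteq\mathscr R^\circ(D)$.

*Proof:* Let $B_i$ be the map $u\mapsto\hat S_i$ obtained by fixing $(M_{uv},U^{n\setminus i})$ in the first decoder. Let $C_i$ be the map $v\mapsto\tilde S_i$ obtained by fixing $(M_{uv},M_v,V^{n\setminus i})$ in the second. Then $(B_i,C_i)-S_i-(U_i,V_i)$, and
$$H(M_{uv})\ge I(S^n;M_{uv}|U^n)\ge\sum_i I(S_i;M_{uv},U^{n\setminus i}|U_i)\ge\sum_i I(S_i;B_i|U_i). \tag{2}$$
Likewise $H(M_{uv},M_v)\ge\sum_iI(S_i;C_i|V_i)$.

Average the channels $p_{B_iC_i|S_i}$ over $i$. By convexity, the normalized bounds are preserved. The alphabets $\hat{\mathcal S}^{\mathcal U}$ and $\hat{\mathcal S}^{\mathcal V}$ do not depend on $n$, so a subsequence of the averaged channels converges. In the limit, $B(U)=C(V)$ almost surely and the distortion is at most $D$. ∎

**Lemma 4 (Merging).** Let $\Omega$ be stable. Suppose that $(B,C)-S-(U,V)$ and $\hat S=g(B,U)=f(C,V)$ almost surely. Then there are a variable $A$ with $A-S-(U,V)$ and functions $g',f'$ such that $\hat S':=g'(A,U)=f'(A,V)$ almost surely,
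$$I(S;A|U)\le I(S;B|U),\qquad I(S;A|V)\le I(S;C|V),$$
and $(S,U,V,\hat S')$ has the same distribution as $(S,U,V,\hat S)$.

*Proof:* See Appendix B, which uses the two graph lemmas of Appendix A. ∎

### B. A single-letter characterization of $\mathscr R(D)$

**Theorem 1.** If $\Omega$ is stable, then for every pmf with support $\Omega$, every $d$, and every $D$,
$$\mathscr R(D)=\mathscr R^*(D)=\mathscr R^\ddagger(D)=\mathscr R^\circ(D). \tag{3}$$
The same holds for every noisy extension.

*Proof:* Lemma 4 gives $\mathscr R^\circ\subseteq\mathscr R^*$, which closes the chain of inclusions above. Noisy extensions are stable by Lemma 2. ∎

The hypothesis cannot be weakened.

**Theorem 2.** Suppose that $\Omega$ is not stable. For Lebesgue-almost every $p$ with support $\Omega$, there exist $d$, $D$ and $\gamma>0$ with the following property. For every $\varepsilon>0$, some noisy extension of $p$ satisfies
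$$(\varepsilon,0)\in\mathscr R(D),\qquad r_{uv}+r_v\ge\gamma\ \text{ for all }(r_{uv},r_v)\in\mathscr R^*(D).$$
For a nonempty open set of pmfs, one may take Hamming distortion and $D=1/4$.

*Proof:* See Appendix C. ∎

Thus **a support is stable if and only if $\mathscr R=\mathscr R^*$ for all noisy extensions of all pmfs on it, and for all $d$ and $D$.**

The extensions cannot be omitted from this equivalence, because an ordering of the receivers can compensate for instability. Recall that $V$ is *less noisy* than $U$ if $I(A;V)\ge I(A;U)$ whenever $A-S-(U,V)$.

**Theorem 3.** If $\Omega$ is half-stable and $V$ is less noisy than $U$, then (3) holds for every $d$ and $D$.

*Proof:* See Appendix D. ∎

**Remark 1.** The six cases of [1, Theorem 3] are recovered as follows.

- Case A assumes that $\Omega$ is the product of the supports of $S$ and $(U,V)$. Case C assumes $S-U-V$ and a product support for $(S,U)$. Both fall under Lemma 2(b).
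- Case D assumes $H(S|U)=0$ and falls under Lemma 2(c).
- Case E assumes $S-U-V$ and a product support for $(U,V)$. Case F assumes $\min\{H(U|S),H(V|S)\}=0$. In both, every $\mathbb G_s$ is complete bipartite, so Lemma 2(a) applies.
- Case B assumes $S-V-U$, so $V$ is less noisy than $U$. If two cells share $v$, they also share every $u$ with $p(u|v)>0$. Hence the support is half-stable, and Theorem 3 applies.

Lemma 2 supplies many further cases. For example, (c) and (d) show that (3) holds whenever each block of $\mathbb L$ has links of only one kind, whatever the graphs $\mathbb G_s$ may be.

**Corollary 1.** If every $\mathbb G_s$ is connected, then quantize-and-bin is optimal. That is, $\mathscr R(D)$ is the union of the regions
$$r_{uv}\ge I(S;\hat S|U),\qquad r_{uv}+r_v\ge I(S;\hat S|V)$$
over all $\hat S$ with $\hat S-S-(U,V)$ and $\mathbb E\,d(S,\hat S)\le D$.

*Proof:* Take a feasible $A$ in (3). Given $(A,S)$, the reconstruction is constant on the connected graph $\mathbb G_S$, so it is a function of $(A,S)$. It is also a function of $(A,U)$ and of $(A,V)$. Replacing $A$ by $\hat S$ therefore keeps the Markov chain and increases neither rate. ∎

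This contains all three cases of [1, Theorem 4]. It also covers every source with $U-S-V$. As we recall, conditionally independent side information is among the single-message cases of [8], so we claim no novelty for it when $r_v=0$.

### C. Three Examples

**Theorem 4.**

- (a) There is a binary source with $S-U-V$ for which $\mathscr R^*(D)\ne\mathscr R(D)$.
- (b) There is a source for which $\mathscr R^\dagger(D)\ne\mathscr R(D)$.
- (c) There is a source for which $\mathscr R^\ddagger(D)\ne\mathscr R(D)$.

*Proof of (a):* Let $S$ and $V$ be independent uniform bits. Let $U=S$ if $V=0$, and let $U$ be an erasure if $V=1$. Use Hamming distortion and $D=1/4$.

The pair $(0,1)$ is admissible. Send $S^n$ privately, and let both receivers output $S_i$ when $V_i=0$ and $0$ otherwise.

In $\mathscr R^*$, the condition $r_{uv}=0$ forces $I(S;A|U)=\frac12I(S;A)=0$. Then $(A,V)$ is independent of $S$, and the distortion is $1/2$. ∎

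Part (a) shows that the support assumptions in Cases C and E of [1] cannot simply be dropped. The code for part (b) uses correlated descriptions, in the spirit of El Gamal and Cover [15].

*Proof of (b):* Let $S=(X,K)$, where $X$ is a uniform bit and $K$ is uniform on three values. Let $J$ be a bit with $\mathbb P[J=1]=1/4$. These three variables are independent. Set
$$(U,V)=\begin{cases}\big((0,X,K),\,(0,K)\big),&J=0,\\ \big(1,\,(1,X)\big),&J=1.\end{cases}$$
A reconstruction is either a guess of $X$ or a guess of $K$, so $|\hat{\mathcal S}|=5$. The distortion is $0$ for a correct guess and $1$ otherwise. Choose $\delta<1/2$ with $h(\delta)=1/4$, and let $D=\delta/4$.

We first show that $(3/16,1/4)\in\mathscr R(D)$. Quantize $X^n$ to $\hat X^n$ using a binary symmetric test channel with crossover $\delta$. Wyner–Ziv binning [19, Ch. 11] conveys $\hat X^n$ to the first receiver at rate $I(X;\hat X|U)=3/16$. Send $X^n\oplus\hat X^n$ privately at rate $h(\delta)=1/4$. Both receivers can now output the guess $K_i$ when $J_i=0$ and the guess $\hat X_i$ when $J_i=1$.

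Next take any point of $\mathscr R^\dagger(D)$ with $r_{uv}=3/16$, and put $W=g(A,B,1)$. Since $J$ is independent of $(S,A,B)$,
$$I(S;A,B)\le 3/4,\qquad \mathbb E\,d(S,W)\le\delta.$$
Let $\theta=\delta/(1-\delta)$ and $Q(s|w)=\theta^{d(s,w)}/(3+3\theta)$. The sum $\sum_sQ(s|w)$ equals $1$ if $w$ guesses $X$. It equals $(2+4\theta)/(3+3\theta)<1$ if $w$ guesses $K$. Gibbs' inequality gives
$$\log3+\tfrac14\le H(S|A,B)\le\mathbb E[-\log Q(S|W)]\le\log 3+h(\delta).$$
Equality holds throughout, so $p(s|a,b)=Q(s|g(a,b,1))$ whenever $p(a,b)>0$. In particular, every such posterior has full support, and $I(X;W|K)=3/4$.

Suppose that $(a,b)$ and $(a,b')$ both have positive probability. Fix $s=(x,k)$ and a value $c$ with $p(c|a,s)>0$. By $B-(A,S)-C$, both $(a,b,c,s)$ and $(a,b',c,s)$ have positive probability. Agreement at $J=1$ gives
$$g(a,b,1)=f(a,c,(1,x))=g(a,b',1).$$
Thus $W$ is a function of $A$, and
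$$r_{uv}+r_v\ge I(S;A|V)\ge\tfrac34I(X;W|K)=\tfrac9{16}>\tfrac7{16}.$$
Hence $(3/16,1/4)\notin\mathscr R^\dagger(D)$. ∎

*Proof of (c):* Let $S=(X,Y)$ with $Y=(Y_0,Y_1)$. Here $X$ is uniform on four values, $Y_0,Y_1,J$ are uniform bits, and all are independent. Put $U=(J,Y_J)$ and $V=(J,X)$. A reconstruction $(x,j,y)$ has distortion $0$ if $x=X$ and $y=Y_j$, and distortion $1$ otherwise. Let $D=0$.

Taking $A$ constant, $B=X$, $C=Y$ and $\hat S=(X,J,Y_J)$ shows that $(2,0)\in\mathscr R^\ddagger(0)$.

Now take codes with vanishing distortion, and let $M=(M_{uv},M_v)$. A correct reconstruction determines $X$ and leaves two possibilities for $Y$. Fano's inequality at the two receivers gives
$$I(X^n;M|U^n)\ge 2n-o(n),\qquad H(M|X^n)\ge I(Y^n;M|V^n)\ge n-o(n).$$
Given $(X^n,J^n)$, the sequences $(Y_J)^n$ and $(Y_{1-J})^n$ are independent. Their conditional mutual informations with $M$ therefore sum to at most $H(M|X^n)$. These two informations are equal, because $J^n$ and its complement have the same law and are independent of $(S^n,M)$.

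It follows that $H(M|X^n,U^n)\ge\frac12H(M|X^n)$. Consequently,
$$H(M)\ge I(X^n;M|U^n)+H(M|X^n,U^n)\ge\tfrac52n-o(n),$$
and $(2,0)\notin\mathscr R(0)$. ∎

### D. On the Unrestricted Problem

Let $(X,Y_1,Y_2)$ be a memoryless source, and let $F_1,F_2$ be functions of $X$. Let $R_{\mathsf F}$ be the infimum rate of one message, computed from $X^n$, that lets receiver $j$ recover $F_j^n$ from $Y_j^n$ with vanishing error probability, for $j=1,2$. When $Y_1,Y_2$ are functions of $X$, this is the computation broadcast problem of Sun and Jafar [16].

**Theorem 5.** For every such problem there are explicit CRR problems, indexed by $\varepsilon>0$ and an integer $m$, whose rates $R_{\varepsilon,m}=\inf\{r:(r,0)\in\mathscr R(0)\}$ satisfy
$$R_{\varepsilon,m}\le R_{\mathsf F}\le R_{\varepsilon,m}+2h(\delta)+2(\delta+\varepsilon)L.$$
Here $L=\log|\mathcal X|$ and $\delta=(1+L/\varepsilon)/\log m$, and we assume $\varepsilon,\delta<1/2$. The gap vanishes as $m\to\infty$ and then $\varepsilon\to0$.

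*Proof:* See Appendix E. ∎

## IV. Conclusions

Stability of the support is the exact condition under which one common description is optimal for all distributions, distortion measures and noisy extensions. Beyond this class, none of the three bounds of [1] gives the rate region in general. Two questions remain open: the rate region of an arbitrary unstable source, and the classification of supports when noisy extensions are not allowed.

## Appendix A: Two Graph Lemmas

Throughout this appendix, $\Omega$ is stable and $\mathbb L$ is 2-connected. A cell is *isolated* if it is adjacent to no other cell. A label is *reduced* if it takes one fixed default value on all isolated cells.

The *doubled graph* $\mathbb D$ has two vertices $s^U,s^V$ for each symbol $s$. It has an edge $s^Ut^U$ for each $U$-link $st$, an edge $s^Vt^V$ for each $V$-link $st$, and a *rung* $s^Us^V$ for each $s$.

A *point* is a vertex of $\mathbb D$ together with a reduced $\hat{\mathcal S}$-valued label of its symbol. Two points *clash* if either

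- they have the same symbol and different labels, or
- their vertices are joined by a non-rung edge whose link their labels fail to satisfy.

A *patch* is a nonempty, clash-free set of points whose vertices induce a connected subgraph. A patch has at most one point at each vertex, so we apply graph terminology to it. A *path of points* is a sequence of distinct points with consecutive vertices adjacent.

The *segments* of a subgraph of $\mathbb D$ are the components left after deleting its rungs. We use stability in the following form.

> **(∗)** Let $\Gamma$ be a connected subgraph of $\mathbb D$, with symbol set $T$. Suppose that a labelling of $T$ satisfies each link whose edge in $\mathbb D$ has both ends in one segment of $\Gamma$. Then it satisfies all links inside $T$.

To see this, let $\phi(s)=\phi(t)$ iff $s=t$ or $s^U,t^U$ lie in one segment, and define $\psi$ likewise using $V$. Then $\mathbb L(T,\phi,\psi)$ is connected and all its links are satisfied, so Lemma 1 applies.

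Fix a symbol $o$ and a reduced label $\lambda$. Write $\xi=(o^U,\lambda)$ and $\xi'=(o^V,\lambda)$.

**Lemma 5.** Let $P$ and $P'$ be disjoint paths of points, from $\xi$ to $\eta$ and from $\xi'$ to $\eta'$. If no pair in $P\cup P'$ other than $\{\eta,\eta'\}$ clashes, then $\eta$ and $\eta'$ do not clash either.

*Proof:* Join the paths by the rung at $o$, obtaining a path $\Pi$ from $\eta$ to $\eta'$. Distinct points at one vertex clash, so only the two ends can share a vertex.

*Case 1: the ends have different symbols.* Then $\Pi$ defines a labelling of its symbols. Because $\Pi$ contains a rung, no segment contains both ends. So (∗) applies, and the ends do not clash.

*Case 2: both ends have symbol $s$.* If $\Pi$ is just the rung, or has an inner point with symbol $s$, the two labels are equal and we are done. Otherwise, let $T_0\not\ni s$ be the nonempty set of symbols of the inner points.

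Deleting either end leaves a clash-free path with symbol set $T_0\cup\{s\}$. By (∗), each of the two labels of $s$ satisfies all links to $T_0$. They therefore agree on every cell that is adjacent to a cell of $T_0$. They also agree on isolated cells. It remains to show that $s$ has no other cells.

Suppose that a cell $k$ of $s$ is adjacent to no cell of $T_0$, but is adjacent to a cell of some $x\notin T_0\cup\{s\}$. Since $s$ is not a cut vertex, $\mathbb L-s$ has a path $R$ from $x$ to $T_0$ that meets $T_0$ only at its last symbol $y$. The edge of $\mathbb D$ corresponding to the last link of $R$ ends at a copy $y^*$ of $y$.

The maximal rung-free subpaths of $\Pi$ that start at its two ends share no inner point of $\Pi$. One of them, say the one starting at $\eta$, thus avoids $y^*$. Form $\Gamma$ from $\Pi-\eta'$ by adding the edges corresponding to $R$ and the rungs of all symbols of $R$.

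This graph is connected. Its only copy of $s$ is the vertex of $\eta$, and the other symbols in that vertex's segment lie in $T_0$. Give cell $k$ the value $1$ and every other cell the value $0$. This labelling meets the hypothesis of (∗) but fails a link between $s$ and $x$, a contradiction. ∎

Call a patch *relevant* if it contains $\xi$ or $\xi'$. Fix a maximal 2-connected patch $\mathcal Z$ containing both points, and call it the *core*. It exists because $\{\xi,\xi'\}$ is 2-connected.

**Lemma 6.**

- (a) If $a$ is relevant, then $a\cup\mathcal Z$ is a patch.
- (b) Each component of $a\setminus\mathcal Z$ is adjacent to exactly one point of $\mathcal Z$, called its *root*. Write $h_w(a)$ for the union of the components with root $w$.
- (c) For any relevant patches $(a_w)_{w\in\mathcal Z}$, the set $\mathcal Z\cup\bigcup_wh_w(a_w)$ is a patch.

*Proof:* (a) By symmetry, assume $\xi\in a$. Suppose that $a\cup\mathcal Z$ has a clash. Take a path $Q$ in $a$ from $\xi$ to a point $\eta$ that clashes with a point of $\mathcal Z$, such that no earlier point of $Q$ does. Then $\mathcal Z\cup(Q-\eta)$ is clash-free.

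Call a point of $\mathcal Z$ *bad* if it clashes with $\eta$. No point of $a$ is bad. If $\xi'$ is bad, then $Q$ and the one-point path $\xi'$ contradict Lemma 5.

Otherwise, by (G2), take paths in $\mathcal Z$ from $\xi$ and $\xi'$ to a bad point that meet only there. Truncate each at its first bad point. Walk backwards along $Q$ from $\eta$ until first meeting one of the truncated paths. This happens at $\xi$ at the latest, and the meeting point is not bad.

Follow that truncated path from its start to the meeting point, and then follow $Q$ to $\eta$. The resulting path is disjoint from the other truncated path, and their ends are the only clashing pair. This contradicts Lemma 5.

(b) Each component has a neighbour in $\mathcal Z$, since $a$ is connected and meets $\mathcal Z$. If it had two, then (a) and (G3) would give a larger 2-connected patch.

(c) The set is connected. By (a), any clash must be between some $\eta\in h_w(a_w)$ and $\eta'\in h_{w'}(a_{w'})$ with $w\ne w'$. Take a path $Q$ from $w$ to $\eta$ in $\{w\}\cup h_w(a_w)$, and a corresponding path $Q'$ from $w'$ to $\eta'$. Choose the clashing pair and the paths to minimize the total length. Then $\{\eta,\eta'\}$ is the only clashing pair in $\mathcal Z\cup Q\cup Q'$.

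A common point of $Q$ and $Q'$ cannot be $\eta$ or $\eta'$, since both would then lie in one patch. Any other common point would give, inside the clash-free set $\mathcal Z\cup(Q-\eta)\cup(Q'-\eta')$, a path from $w$ to $w'$ through points outside $\mathcal Z$. By (G3), that would contradict maximality. So $Q$ and $Q'$ are disjoint.

By (G1), $\mathcal Z$ contains disjoint paths from $\{\xi,\xi'\}$ to $\{w,w'\}$. Extending them by $Q$ and $Q'$ contradicts Lemma 5. ∎

## Appendix B: Proof of Lemma 4

A *description* is a channel $q(b|s)$ together with an $\hat{\mathcal S}$-valued label $\ell(b,s)$ of $s$ whenever $q(b|s)>0$. It is a *$U$-description* if, for every $b$, the labelling $\ell(b,\cdot)$ of $\{s:q(b|s)>0\}$ satisfies all $U$-links. We define *$V$-descriptions* likewise, and call a description *common* if it is both. Its *label law* at $s$ is the distribution of $\ell(b,s)$ under $q(\cdot|s)$.

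In a common description, the value of the label on the current cell can be computed from $(b,u)$ and also from $(b,v)$. The label laws determine the joint distribution of this value with $(S,U,V)$.

Now let $B,C$ be as in Lemma 4. If $p(b,c|s)>0$, then $g(b,u)=f(c,v)$ on every edge of $\mathbb G_s$. So $g(b,\cdot)$ and $f(c,\cdot)$ define one and the same label of $s$. This makes $B$ a $U$-description and $C$ a $V$-description, with equal label laws $\mu_s$. It suffices to prove the following.

> **Claim.** Given a $U$-description $B$ and a $V$-description $C$ with the same label laws, there is a common description $A$ with these label laws that is degraded from $B$ on every $\mathcal S_u$ and from $C$ on every $\mathcal S_v$.

Indeed, data processing for each value of $U$ and of $V$ then gives the two inequalities of Lemma 4.

We use induction on $|\mathcal S|$. For one symbol, let $A$ be a label drawn from $\mu_s$.

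**Step 1: $\mathbb L$ is disconnected or has a cut vertex.** Write $\mathcal S=\mathcal S_1\cup\mathcal S_2$, with both parts proper, $|\mathcal S_1\cap\mathcal S_2|\le1$, and every link inside one part. Every $\mathcal S_u$ and $\mathcal S_v$ lies in one part. Induction gives common descriptions $(q_1,\ell_1)$ and $(q_2,\ell_2)$ on the parts. If the parts are disjoint, use these with disjoint output alphabets.

Otherwise let $o$ be the shared symbol. On input $s\in\mathcal S_1$, draw $a_1\sim q_1(\cdot|s)$. If $q_1(a_1|o)=0$, output $a_1$ alone. If not, draw $a_2\sim q_2(\cdot|o)$ conditioned on $\ell_2(a_2,o)=\ell_1(a_1,o)$, and output $(a_1,a_2)$. Proceed symmetrically on $\mathcal S_2$.

At $s=o$ the two rules agree. Both give a pair with label $\lambda$ at $o$ the probability $q_1(a_1|o)q_2(a_2|o)/\mu_o(\lambda)$. Labels are inherited from $\ell_1$ and $\ell_2$. The result is a common description with the right label laws, and it is degraded from $q_j$ on $\mathcal S_j$. This proves the Claim in this case.

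From now on, $\mathbb L$ is 2-connected.

**Step 2: reducing the labels.** Reset all values on isolated cells to the default. This does not affect any link.

Suppose the Claim is proved for these reduced labels. Given the output $a$, for each $s$ with $q(a|s)>0$ independently draw a full label from $\mu_s$, conditioned on having reduction $\ell(a,s)$. Append these labels to the output. This restores the original label laws and is a further degradation. We may therefore assume that all labels are reduced.

**Step 3: a channel on the doubled graph.** A *patch channel* maps each vertex $x$ of $\mathbb D$ to a random patch that has a point at $x$. Its label law at $x$ is the law of that point's label.

Define an initial patch channel as follows. On input $s^U$, draw $b$ from $B$ given $s$. Output the component containing $s^U$ of the clash-free set
$$\{(t^U,\ell(b,t)):q(b|t)>0\}.$$
On input $s^V$, do the same using $C$.

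The label law at both copies of $s$ is $\mu_s$. On the clique $\{s^U:s\in\mathcal S_u\}$, the output is a function of $b$, so the channel is degraded from $B$. Similarly, it is degraded from $C$ on each clique $\{s^V:s\in\mathcal S_v\}$.

**Step 4: equalizing the two copies of one symbol.** Fix $o$, and let $q$ be a patch channel whose label law is $\mu_o$ at both copies of $o$. We construct a patch channel $q'$ such that

1. all label laws are unchanged;
2. $q'(\cdot|o^U)=q'(\cdot|o^V)$;
3. $q'$ is degraded from $q$ on every clique of $\mathbb D$.

A patch containing a copy of $o$ has a unique label there, which we call its *type*. For each type $\lambda$, fix a core $\mathcal Z_\lambda$ as in Lemma 6.

For $w\in\mathcal Z_\lambda$, draw a patch $a$ from $q$ with the vertex of $w$ as input. Let $\nu_{\lambda,w}$ be the law of $h_w(a)$ conditioned on $a$ having type $\lambda$. If that event has probability zero, let $\nu_{\lambda,w}$ be concentrated on the empty set. Let $\pi_\lambda$ be the law of $\mathcal Z_\lambda\cup\bigcup_wH_w$, where the $H_w\sim\nu_{\lambda,w}$ are independent.

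On input $x$, the new channel first draws $a\sim q(\cdot|x)$. If $a$ has no type, it outputs $a$. If $a$ has type $\lambda$, let $w$ be the root of the point of $a$ at $x$, where a core point is its own root. The output is
$$\mathcal Z_\lambda\ \cup\ h_w(a)\ \cup\bigcup_{w'\ne w}H_{w'}, \tag{4}$$
with fresh independent $H_{w'}\sim\nu_{\lambda,w'}$. By Lemma 6(c), this is a patch. It retains the point at $x$, which proves property 1.

If $x$ is a vertex of $\mathcal Z_\lambda$, then conditionally on type $\lambda$, the output (4) has law $\pi_\lambda$. Both copies of $o$ lie in every core, so both inputs give the output law $\sum_\lambda\mu_o(\lambda)\pi_\lambda$. This proves property 2.

For property 3, fix a clique $\mathcal Q$. We must simulate the new output from $a$ without knowing the input $x\in\mathcal Q$. Patches without a type are left unchanged. For type $\lambda$ there are two cases.

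- *At least two vertices of $\mathcal Q$ belong to $\mathcal Z_\lambda$.* By Lemma 6(b), every point of $a$ on $\mathcal Q$ is in $\mathcal Z_\lambda$, since it would otherwise be adjacent to two core points. So each input in $\mathcal Q$ that can produce type $\lambda$ is a core vertex. Drawing directly from $\pi_\lambda$ gives the correct conditional law.
- *At most one vertex of $\mathcal Q$ belongs to $\mathcal Z_\lambda$.* The points of $a$ on $\mathcal Q$ outside the core are mutually adjacent, so they lie in one component. If there is also a core point on $\mathcal Q$, it is that component's root. Thus all points of $a$ on $\mathcal Q$ have the same root, and (4) can be generated without knowing $x$.

This proves property 3.

**Step 5: conclusion.** Apply Step 4 to each symbol in turn. A rung is a clique, and degradation preserves equality of output laws, so earlier equalizations persist. The final channel satisfies $q(\cdot|s^U)=q(\cdot|s^V)$ for all $s$.

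Let $A$ have this output law given $S=s$, and read the labels from the patch. If $q(a|s)$ and $q(a|t)$ are positive, then $a$ contains both copies of $s$ and of $t$. It therefore satisfies both kinds of link between them, so $A$ is a common description. Its label laws and degradation properties follow from Steps 3 and 4. ∎

## Appendix C: Proof of Theorem 2

Choose $T,\phi,\psi$ that violate (1). Then $\mathbb L(T,\phi,\psi)$ is connected and $G_1$ is strictly finer than $G_0$. Extend $\phi(S),\psi(S),G_0,G_1$ to the event $S\notin T$ by letting each reveal $S$, using values not used on $T$. Let $D_j$ be the least expected distortion of a function of $G_j$.

*Choice of distortion.* There are adjacent cells, belonging to distinct symbols $s_0,s_1\in T$, on which $G_1$ takes different values $z_0,z_1$. The variable $G_0$ has the same value on both. If $p$ gives each of these cells probability greater than $0.45$, then Hamming distortion gives $D_1<0.1$ and $D_0>0.45$. In that case take $D=1/4$.

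For these pmfs we also have
$$\mathbb P[S=s_0|G_1=z_0]\ne\mathbb P[S=s_0|G_1=z_1]. \tag{5}$$
After clearing denominators, equality in (5) is a polynomial equation in $p$ that does not hold identically. Hence (5) holds for almost every $p$.

For any such $p$, let $\hat{\mathcal S}$ be the set of values of $\mathbb P[S=s_0|G_1]$, and put $d(s,\hat s)=(\mathbf 1\{s=s_0\}-\hat s)^2$. By (5),
$$D_1=\mathbb E\operatorname{Var}(\mathbf 1\{S=s_0\}|G_1)<\mathbb E\operatorname{Var}(\mathbf 1\{S=s_0\}|G_0)\le D_0.$$
Choose $D\in(D_1,D_0)$.

*The extension.* Let $U'$ equal $\phi(S)$ with probability $1-\tau$, and otherwise be uniform on the range of $\phi$. Independently, define $V'$ from $\psi(S)$ in the same way. For $\tau>0$ this is a noisy extension.

Use Slepian–Wolf coding in the common message to deliver $\phi(S)^n$ to the first receiver and $\psi(S)^n$ to the second. Both can then compute $G_1^n$ and attain distortion $D_1$. The rate $H(\phi(S)|U')+H(\psi(S)|V')$ tends to zero with $\tau$.

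*The lower bound for $\mathscr R^*$.* We claim that the sum rates in $\mathscr R^*(D)$ stay bounded away from zero for all small $\tau$. Otherwise there are feasible variables $A$ whose two rates vanish along a sequence $\tau\to0$.

Replace each $A$ by its pair of decoding maps $(g(A,\cdot),f(A,\cdot))$. This fixes the alphabet without increasing the rates. Pass to a subsequence on which the channels converge to $q(a|s)$. Whenever $q(a|s)>0$, we still have
$$g(a,u,u')=f(a,v,v')\quad\text{for all }(u,v)\text{ with }(s,u,v)\in\Omega\text{ and all }u',v'. \tag{6}$$
By continuity, the limiting distortion is at most $D$, and
$$I(S;A|U,\phi(S))=I(S;A|V,\psi(S))=0.$$

It follows that $q(\cdot|s)=q(\cdot|t)$ across each link of $\mathbb L(T,\phi,\psi)$. By connectedness, $A$ is independent of $(S,U,V)$ given $S\in T$. On that event, (6) makes the reconstruction a function of $(A,G_0)$. Off that event, $G_0$ already reveals $S$. The distortion is therefore at least $D_0>D$, a contradiction. ∎

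## Appendix D: Proof of Theorem 3

Take a point of $\mathscr R^\circ(D)$, and regard $B$ as a $U$-description as in Appendix B. For each $b$, divide $\{s:q(b|s)>0\}$ into its components under $U$-links. Let $A$ consist of $B$ and the component containing $S$.

Then $A$ is a function of $(B,S)$. It is also a function of $(B,U)$, since each $\mathcal S_u$ is a clique of $U$-links. Hence $A-S-(U,V)$ and $I(S;A|U)=I(S;B|U)$.

By half-stability and Lemma 1, the labelling on each component also satisfies the $V$-links. So $A$ is a common description with the same distortion. Finally,
$$I(S;A|V)=I(S;A)-I(A;V)\le I(S;A)-I(A;U)=I(S;A|U)\le r_{uv}.$$
The point therefore belongs to $\mathscr R^*(D)$. ∎

## Appendix E: Proof of Theorem 5

Let $K=(K_0,K_1,K_2)$ be uniform on $\{1,\dots,m\}^3$. Let $J$ take the values $0,1,2$ with probabilities $1-2\varepsilon,\varepsilon,\varepsilon$. Take $K$, $J$ and $(X,Y_1,Y_2)$ independent, and put $S=(X,K)$.

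The side information $U$ consists of $(J,K_J,Y_1)$, together with $X$ when $J=2$. The side information $V$ consists of $(J,K_J,Y_2)$, together with $X$ when $J=1$. Let $F_0$ be constant. A reconstruction $(j,k,y)$ has distortion $0$ if $k=K_j$ and $y=F_j$, and distortion $1$ otherwise.

Any code for the function problem lets both receivers output $(J,K_J,F_J)$. Hence $R_{\varepsilon,m}\le R_{\mathsf F}\le L$.

Conversely, take CRR codes with vanishing distortion and total rate $R_{\varepsilon,m}+o(1)$. Let $M$ denote all that is sent. Put $E_i=(M,U^{n\setminus i})$, and let $Q$ be a uniform time index.

Given $J_Q=1$, the pair $(K_{0,Q},K_{2,Q})$ is independent of $(U_Q,Q)$. The argument for (2) gives
$$L+o(1)\ge I(S_Q;E_Q|U_Q,Q)\ge\varepsilon\,I(K_{0,Q},K_{2,Q};\hat S_Q|J_Q=1).$$
Consider the event that $\hat S_Q$ names an index $j\in\{0,2\}$ and gives the correct $K_{j,Q}$. Under independence, its probability would be at most $1/m$. By data processing for relative entropy, its actual probability $\rho$ given $J_Q=1$ satisfies
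$$\rho\log m-1\le L/\varepsilon+o(1).$$
Since the distortion vanishes, it follows that given $J_Q=1$, the reconstruction contains $F_{1,Q}$ with error probability at most $\delta+o(1)$.

When $J_i=1$, the reconstruction is a function of $(E_i,Y_{1,i},K_{1,i})$. Moreover, $J_i$ is independent of $(F_{1,i},E_i,Y_{1,i},K_{1,i})$. Fano's inequality and concavity yield
$$H(F_1^n|M,U^n,K^n)\le\sum_iH(F_{1,i}|E_i,Y_{1,i},K_{1,i})\le n\big(h(\delta)+\delta L+o(1)\big).$$
Now $J^n$ is independent of $(F_1^n,M,Y_1^n,K^n)$, and $H(U^n|Y_1^n,K^n,J^n)\le n\varepsilon L$. Therefore
$$H(F_1^n|M,Y_1^n,K^n)\le n\big(h(\delta)+(\delta+\varepsilon)L+o(1)\big).$$
The same bound holds for the second receiver.

Fix a value of $K^n$ for which the sum of these two conditional entropies is at most its average. Then $M$ is a function of $X^n$. Over many independent blocks, send $M$ together with Slepian–Wolf bin indices for $F_1^n$ and $F_2^n$. This solves the function problem at the stated rate. ∎
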